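\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{A characterization of wheel-like bricks and small degrees in minimal matching covered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cla}{Claim}
\newtheorem{Prob}[lem]{Problem}

\begin{document}
\maketitle

\begin{abstract}
A brick is {\em wheel-like} if some vertex, its {\em hub}, meets all of its removable classes. Lucchesi and Murty asked for a characterization of these bricks, and He, Lu and Xue found a necessary condition. We solve the problem: $G$ is a wheel-like brick with hub $h$ if and only if $G-h$ is a 2-connected minimal factor-critical graph whose vertices of degree two are all adjacent to $h$. We deduce an exact construction by splicing, and show that the hub has at least $2\lceil |V(G)|/4\rceil+1$ neighbors.

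A matching covered graph is {\em minimal} if none of its edges is removable. He, Lu and Xue proved that such a graph has a vertex of degree at most three. We prove that the same holds for each of its subgraphs. Moreover, a minimal matching covered graph $G$ other than $K_2$ has at least $\Delta(G)$ vertices of degree at most three, and at least $|E(G)|-2|V(G)|+4$ pairwise nonadjacent edges with both ends of degree three. All these bounds are sharp.
\end{abstract}

\section{Introduction}

All graphs here are finite and loopless, and parallel edges are allowed. Terms that are not defined can be found in \cite{BM08}. We write $d_G(v)$ for the degree of a vertex $v$, and $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degrees of $G$. A graph is {\em matching covered} if it is connected, has an edge, and every edge extends to a perfect matching. A graph $G$ of order at least four is {\em bicritical} if $G-u-v$ has a perfect matching whenever $u\ne v$. A {\em brick} is a 3-connected bicritical graph.

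Let $G$ be matching covered. An edge $e$ is {\em removable} if $G-e$ is still matching covered. Two nonremovable edges $e$ and $f$ form a {\em removable doubleton} if $G-e-f$ is matching covered. A {\em removable class} is a removable edge or a removable doubleton. A brick is {\em wheel-like} with {\em hub} $h$ if each of its removable classes contains an edge incident with $h$. The basic example is an {\em odd wheel}, which consists of an odd cycle (the {\em rim}) and a vertex $h$ (the hub) joined to each rim vertex by one or more edges (the {\em spokes}).

\begin{Prob}[Lucchesi and Murty \cite{LM24}]\label{prob}
Characterize the wheel-like bricks. In particular, characterize them as splicings of two bricks.
\end{Prob}

Splicing is recalled in Section 2. Lu and Xue \cite{LX24} showed that the planar wheel-like bricks are odd wheels, and determined when a splicing of two odd wheels is wheel-like. He, Lu and Xue \cite{HLX26} proved that every wheel-like brick belongs to a certain family obtained from odd wheels by repeated splicing. As they pointed out, that family also contains bricks that are not wheel-like.

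We give a condition that is both necessary and sufficient. A graph $F$ is {\em factor-critical} if $F-v$ has a perfect matching for every vertex $v$. It is {\em minimal factor-critical} if, in addition, $F-e$ is not factor-critical for any edge $e$.

\begin{thm}\label{thm:char}
Let $h$ be a vertex of a graph $G$. Then $G$ is a wheel-like brick with hub $h$ if and only if $G-h$ is a 2-connected minimal factor-critical graph and $h$ is adjacent to every vertex of degree two in $G-h$.
\end{thm}

Note that $G$ is not assumed to be a brick. Thus every 2-connected minimal factor-critical graph occurs as $G-h$, and the edges from $h$ to its vertices of larger degree may be chosen freely.

Two distinct vertices $x$ and $y$ of a minimal factor-critical graph $K$ are {\em compatible} if $(K+xy)-e$ is not factor-critical for any $e\in E(K)$. (The term is borrowed from the theory of minimally 2-connected graphs; see \cite{Plummer68}.) The next theorem answers the second part of Problem \ref{prob}.

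\begin{thm}\label{thm:splice}
A graph $G$ is a wheel-like brick with hub $h$ if and only if one of the following holds.

{\rm 1)} $G$ is an odd wheel with hub $h$.

{\rm 2)} $G$ is obtained by splicing a wheel-like brick $G'$, at a hub $h'$, with an odd wheel having hub $h$, at a rim vertex $v$, so that the two rim edges at $v$ are attached to two compatible vertices of $G'-h'$.
\end{thm}

We also determine how small the neighborhood of a hub can be.

\begin{thm}\label{thm:hub}
A hub of a wheel-like brick on $n$ vertices has at least $2\lceil n/4\rceil+1$ neighbors. The bound is attained for every even $n\ge4$.
\end{thm}

Wheel-like bricks were used in \cite{HLX26} to study {\em minimal} matching covered graphs, that is, those without removable edges. A {\em $k$-line} is an edge with both ends of degree $k$. Lov\'asz and Plummer \cite{LP77} showed that a bipartite minimal matching covered graph other than $K_2$ has minimum degree two. In the general case the following is known.

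\begin{thm}\label{thm:known}
Let $G$ be a minimal matching covered graph on $n\ge4$ vertices.

{\rm 1) (He, Lu and Xue \cite{HLX26})} $\delta(G)\in\{2,3\}$.

{\rm 2) (He, Lu and Zhang \cite{HLZa})} $G$ has two nonadjacent edges, each a 2-line or a 3-line. In particular, $G$ has at least four vertices of degree at most three.

{\rm 3) (He, Lu and Zhang \cite{HLZb})} If $n\ge6$, then $|E(G)|\le(5n-10)/2$.
\end{thm}

Zhao and Lu \cite{ZL26} obtained $\Delta(G)$ pairwise nonadjacent 2-lines under the stronger hypothesis that $G$ has no removable doubletons either. Our next result applies to all matching covered graphs.

\begin{thm}\label{thm:main}
Let $G$ be a matching covered graph with at least four vertices, and let $r$ be the number of its removable edges.

{\rm 1)} For every vertex $h$, at least $d_G(h)-r$ vertices other than $h$ have degree at most three.

{\rm 2)} Every subgraph $H$ of $G$ with at least four vertices contains at most $2|V(H)|-4+\ell(H)$ nonremovable edges of $G$, where $\ell(H)$ is the maximum number of pairwise nonadjacent 3-lines of $G$ contained in $H$.
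\end{thm}

\begin{cor}\label{cor:main}
Let $G$ be a matching covered graph with $n\ge4$ vertices and $m$ edges.

{\rm 1)} If $\delta(G)\ge4$, then $G$ has at least $\max\{\Delta(G),\,m-2n+4\}$ removable edges.

{\rm 2)} If $G$ is minimal, then it has at least $\Delta(G)$ vertices of degree at most three, and at least $m-2n+4$ pairwise nonadjacent 3-lines.

{\rm 3)} If $G$ is minimal, then every subgraph of $G$ has minimum degree at most three. Consequently, $G$ is 4-colorable.
\end{cor}

Each part of Corollary \ref{cor:main} implies Theorem \ref{thm:known} 1), and each is sharp. Part 2) improves the number of vertices in Theorem \ref{thm:known} 2) when $\Delta(G)\ge5$, and the number of lines when $m\ge2n-1$. It also implies Theorem \ref{thm:known} 3): either $G$ is cubic, or it has at most $n/2-1$ pairwise nonadjacent 3-lines, and then $m\le 2n-4+(n/2-1)$.

Section 2 collects the tools that we need. Theorems \ref{thm:char}--\ref{thm:hub} are proved in Section 3. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section 4, which does not depend on Section 3 and ends with the extremal examples.

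\section{Preliminaries}

We first fix some notation. For $X\subseteq V(G)$, let $\overline X=V(G)\setminus X$, and let $\partial(X)$ be the set of edges between $X$ and $\overline X$. We write $\partial(v)$ for $\partial(\{v\})$. The graph $G/(X\to x)$, or $G/X$, arises by contracting $X$ to a vertex $x$ and deleting loops. Its edges are identified with the corresponding edges of $G$.

The number of odd components of $G$ is denoted by $o(G)$. If $G$ has a perfect matching, then a {\em barrier} is a nonempty set $B\subseteq V(G)$ with $o(G-B)=|B|$. The following are standard consequences of Tutte's theorem.

\begin{pro}[\cite{LP86}]\label{pro:barrier}
Let $G$ be a graph with a perfect matching.

{\rm 1)} For distinct vertices $u$ and $v$, the graph $G-u-v$ has no perfect matching if and only if some barrier contains both $u$ and $v$.

{\rm 2)} If $B$ is a maximal barrier, then all components of $G-B$ are factor-critical.

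{\rm 3)} If $G$ is matching covered and $|V(G)|\ge4$, then $G$ is 2-connected.
\end{pro}

We use the Gallai--Edmonds theorem in the following form.

\begin{thm}[see \cite{LP86}]\label{thm:GE}
Let $J$ be a graph, and suppose that the set $D$ of vertices $v$ for which $J-v$ has a perfect matching is nonempty. Let $A$ be the set of vertices outside $D$ with a neighbor in $D$. Then $J[D]$ has exactly $|A|+1$ components, and each of them is factor-critical.
\end{thm}

\subsection{Separating cuts and removable classes}

Let $G_1$ and $G_2$ be disjoint graphs, let $x_i\in V(G_i)$, and fix a bijection between $\partial(x_1)$ and $\partial(x_2)$. To {\em splice} $G_1$ at $x_1$ with $G_2$ at $x_2$, delete $x_1$ and $x_2$ and, for each pair of corresponding edges, join their two remaining ends. Thus a graph $G$ is a splicing of its two {\em $\partial(X)$-contractions} $G/X$ and $G/\overline X$.

A cut $\partial(X)$ of a matching covered graph is {\em separating} if both contractions are matching covered, and {\em nontrivial} if $|X|,|\overline X|\ge2$. If it is both, then $|X|$ and $|\overline X|$ are odd, so each contraction has at least four and fewer than $|V(G)|$ vertices. A matching covered graph without nontrivial separating cuts is called a {\em brace} if it is bipartite. Otherwise it is a brick \cite{ELP82}, and is called a {\em solid brick}.

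\begin{lem}[see \cite{LM24}]\label{lem:sep}
Let $C$ be a separating cut of a matching covered graph $G$. An edge that is removable in every $C$-contraction containing it is removable in $G$.
\end{lem}

\begin{thm}\label{thm:base}
Let $G$ have at least six vertices.

{\rm 1) (\cite{CLM15})} If $G$ is a brace, then all its edges are removable.

{\rm 2) (\cite{CLM12})} If $G$ is a solid brick, then at most two edges at each vertex are nonremovable.

{\rm 3) (\cite{LM24}; see \cite[Proposition 3.1]{HLX26})} If $G$ is a solid brick and $h\in V(G)$, then either $G$ is an odd wheel with hub $h$, or $G$ has two removable edges not incident with $h$. In the first case all spokes are removable.
\end{thm}

An edge $f$ {\em depends} on an edge $e$ if every perfect matching containing $f$ contains $e$. In a matching covered graph of order at least four, an edge is nonremovable exactly when another edge depends on it. An edge with a parallel copy is always removable.

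\begin{lem}[\cite{Lovasz87,CLM99}]\label{lem:two}
In a brick, a set of mutually dependent edges has at most two elements.
\end{lem}

\begin{lem}\label{lem:dep}
A brick $G$ is wheel-like with hub $h$ if and only if, for every edge $e$, some edge of $\partial(h)$ depends on $e$.
\end{lem}

\begin{proof}
Suppose that $h$ is a hub, and let $e$ be an edge. For an edge $f$, let $R_f$ be the set of edges that depend on $f$. Choose $f\in R_e$ with $R_f$ minimal. Dependence is transitive, so $R_f\subseteq R_e$, and the edges of $R_f$ are mutually dependent. By Lemma \ref{lem:two}, $|R_f|\le2$, and hence $G-R_f$ is connected. Every edge outside $R_f$ lies in a perfect matching that avoids $f$, and therefore avoids $R_f$. Thus $R_f$ is a removable class. It contains an edge of $\partial(h)$, and this edge depends on $e$.

Conversely, let $R$ be a removable class, let $e\in R$, and let $f\in\partial(h)$ depend on $e$. Since $G-R$ is matching covered, $f\in R$.
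\end{proof}

\subsection{Factor-critical graphs}

A subgraph $K$ of $F$ is {\em conformal} if $F-V(K)$ has a perfect matching (possibly empty). An {\em ear} of $K$ is either a path of odd length that has exactly its two ends, and no edges, in $K$, or an odd cycle that meets $K$ in exactly one vertex. An ear of the first kind is {\em open}. The vertices of an ear outside $K$ are {\em internal}. An ear $Q$ of $K$ is a {\em conformal ear} if $K\cup Q$ is conformal.

Adding an ear to a factor-critical graph gives a factor-critical graph. A factor-critical graph is connected and has no cut edge. The material in this subsection belongs to Lov\'asz's theory of ear decompositions \cite{Lovasz72} (see \cite[Section 5.5]{LP86}). We include proofs of the precise forms that we use.

\begin{lem}\label{lem:ear}
Let $F$ be factor-critical, let $U\subseteq V(F)$, and let $M$ be a perfect matching of $F-U$. Every edge $uv$ with $u\in U$ and $v\notin U$ is the first edge of an ear of $F[U]$ whose internal vertices are matched among themselves by $M$.
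\end{lem}

\begin{proof}
Let $M_v$ be a perfect matching of $F-v$. The component of $M\triangle M_v$ containing $v$ is a path of even length from $v$ to $U$, and it meets $U$ only in its last vertex. Add $uv$ to this path.
\end{proof}

It follows that a factor-critical graph $F$ can be built by adding ears, starting from any conformal factor-critical subgraph $K$. We call this an {\em ear decomposition from $K$}. In particular, $K$ may be any single vertex. Taking $|U|=1$ also shows that every edge of $F$ lies in a conformal odd cycle.

\begin{lem}\label{lem:inherit}
Let $F$ be minimal factor-critical, and let $K$ be a conformal factor-critical subgraph.

{\rm 1)} Every ear in an ear decomposition from $K$ has length at least three. In particular, $K$ is induced.

{\rm 2)} Both $K$ and $F/V(K)$ are minimal factor-critical.

{\rm 3)} If $|V(F)|\ge3$, then $F$ has at least three vertices of degree two.
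\end{lem}

\begin{proof}
If some ear were a single edge $e$, or if $K-e$ were factor-critical, then $F-e$ would be factor-critical. This gives 1) and the minimality of $K$. Contracting $K$ turns an ear decomposition of $F$ from $K$ into one of $F/V(K)$ from a single vertex, so $F/V(K)$ is factor-critical. If $F/V(K)-e$ were factor-critical, an ear decomposition of it from the contracted vertex would lift to one of $F-e$ from $K$, which is impossible. This proves 2).

For any vertex $v$, the last ear of a decomposition from $v$ contains two vertices of degree two other than $v$. Choosing $v$ itself of degree two gives 3).
\end{proof}

\begin{lem}\label{lem:open}
Let $F$ be 2-connected and factor-critical, and let $K$ be a conformal factor-critical subgraph with at least three vertices. If $x\in V(K)$ has a neighbor outside $K$, then $x$ is an end of an open conformal ear of $K$ that has internal vertices.
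\end{lem}

\begin{proof}
Let $M$ be a perfect matching of $F-V(K)$. Let $Z$ be a maximal union of vertex sets of edges of $M$ such that $F[Z\cup\{x\}]$ is factor-critical. If $Z=\emptyset$, take an edge $zw$ with $z=x$ and $w\notin V(K)$. Otherwise, since $F-x$ is connected, we can take an edge $zw$ with $z\in Z$ and $w\notin Z\cup\{x\}$.

If $w\in V(K)$, let $Q$ be the edge $zw$. Otherwise let $Q$ be the ear beginning with $zw$ given by Lemma \ref{lem:ear} for $U=V(K)\cup Z$. By the maximality of $Z$, in both cases the other end of $Q$ lies in $V(K)\setminus\{x\}$. The symmetric difference of perfect matchings of $F[Z\cup\{x\}]-x$ and $F[Z\cup\{x\}]-z$ contains an even path $P$ from $x$ to $z$ (trivial if $z=x$) that is conformal in $F[Z\cup\{x\}]$. Then $P\cup Q$ is the required ear.
\end{proof}

By Lemmas \ref{lem:inherit} and \ref{lem:open}, a 2-connected minimal factor-critical graph can be built from a conformal odd cycle by adding open ears of length at least three. All intermediate graphs are 2-connected and conformal. We call this an {\em open ear decomposition}.

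\begin{lem}\label{lem:subdiv}
Let $J'$ be obtained from a graph $J$ by replacing an edge $xy$ with an odd path $Q$. Then $J'$ is factor-critical if and only if $J$ is.
\end{lem}

\begin{proof}
For $s\in V(J)$, the perfect matchings of $J-s$ correspond to those of $J'-s$. If $s$ is an internal vertex of $Q$, then a perfect matching of one of $J-x$ and $J-y$ extends along $Q$ to a perfect matching of $J'-s$.
\end{proof}

\section{Wheel-like bricks}

The following lemma is the key to Theorem \ref{thm:char}.

\begin{lem}\label{lem:force}
Let $e$ be an edge of a minimal factor-critical graph $F$. Then $F$ has a vertex $s$ of degree two such that every perfect matching of $F-s$ contains $e$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:GE} to $J=F-e$. The set $D$ contains the ends of $e$, and we must find a vertex of degree two outside $D$. Let $a=|A|$, and let $D_0,\ldots,D_a$ be the components of $J[D]$. As $J$ is connected but not factor-critical, $A\ne\emptyset$. The ends of $e$ lie in different components $D_i$. Otherwise $F-A$ would have $a+1$ odd components, and $F-u$ would have no perfect matching for $u\in A$.

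Let $v\in V(D_i)$. A perfect matching of $J-v$ has exactly one edge leaving each $D_j$ with $j\ne i$. These edges cover $A$, so no edge of the matching leaves $D_i$. Hence $D_i$ is conformal in $F$, and it remains conformal when any of the other $D_j$ are contracted. By repeated use of Lemma \ref{lem:inherit}, the graph $F^*$ obtained from $F$ by contracting each $D_i$ to a vertex $d_i$ is minimal factor-critical. In $F^*$, the only edge with both ends in $\{d_0,\ldots,d_a\}$ is $e$.

Take an ear decomposition of $F^*$ from a conformal odd cycle through $e$. Its last ear, or the cycle itself if there are no ears, contains an edge other than $e$ with both ends of degree two in $F^*$. One of these ends is a vertex $s\notin D$ of $F$, and $d_F(s)=d_{F^*}(s)=2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:char}.}
Let $F=G-h$. Suppose first that $G$ is a wheel-like brick with hub $h$. Since $G$ is 3-connected and bicritical, $F$ is 2-connected and factor-critical, and its vertices of degree two are adjacent to $h$. Let $e\in E(F)$. By Lemma \ref{lem:dep}, some edge $hs$ depends on $e$, so $(F-e)-s$ has no perfect matching. Hence $F$ is minimal factor-critical.

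Conversely, suppose that $F$ is 2-connected and minimal factor-critical, and that its vertices of degree two are adjacent to $h$. Then $\delta(G)\ge3$, and every edge of $\partial(h)$ lies in a perfect matching of $G$. By Lemma \ref{lem:force},
\begin{equation}\label{eq:W}
\text{for every $e\in E(F)$, some edge of $\partial(h)$ depends on $e$.}
\end{equation}
Thus $G$ is matching covered. By Lemma \ref{lem:dep}, it remains to show that $G$ is a brick.

\begin{cla}
$G$ is bicritical.
\end{cla}

\begin{proof}
Suppose not. By Proposition \ref{pro:barrier}, $G$ has a maximal barrier $B$ with $|B|\ge2$, and the components of $G-B$ are factor-critical. Since $G-h-b$ has a perfect matching for every $b\ne h$, we have $h\notin B$. Let the components be $L_0,L_1,\ldots,L_t$, where $h\in V(L_0)$ and $t=|B|-1\ge1$.

Form a bipartite graph $H$ with color classes $B$ and $\{l_1,\ldots,l_t\}$ by taking the edges between $B$ and $L_1,\ldots,L_t$ and contracting each $L_i$ to $l_i$. Every perfect matching $M$ of $G$ gives a matching $M^H$ of $H$ that misses only one vertex, namely the vertex $b(M)\in B$ matched into $L_0$.

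Fix a perfect matching $M_0$. Let $T$ be the union of $M_0^H$ and a maximal $M_0^H$-alternating tree of $H$ rooted at $b(M_0)$. Each $l_i$ is incident with at most two edges of $T$. For any perfect matching $M$, the set $M_0^H\triangle M^H$ contains an alternating path (possibly trivial) from $b(M_0)$ to $b(M)$. So $b(M)$ belongs to the tree, and $T$ contains a matching of $H$ that misses only $b(M)$.

For $1\le i\le t$, let $L_i'$ be a spanning minimal factor-critical subgraph of $L_i$. Given $M$, keep its edges that meet $L_0$, add a matching in $T$ that misses only $b(M)$, and complete the matching inside $L_1',\ldots,L_t'$. The result is a perfect matching of $G$ with the same edge at $h$ as $M$. By \eqref{eq:W}, every edge that meets $L_1$ therefore belongs to $T$ or to $L_1'$. So $L_1$ is minimal factor-critical, and at most two edges leave it. Now either $L_1$ is a single vertex or, by Lemma \ref{lem:inherit}, it has three vertices of degree two. In both cases $\delta(G)\le2$, a contradiction.
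\end{proof}

\begin{cla}
$G$ is 3-connected.
\end{cla}

\begin{proof}
Suppose that $G-u-v$ is disconnected. As $F$ is 2-connected, $h\notin\{u,v\}$. Let $L$ be a component of $G-u-v$ not containing $h$. By Claim 1, $|V(L)|$ is even. Hence, in any perfect matching of $G$, the edges that meet $L$ cover exactly $V(L)$ or exactly $V(L)\cup\{u,v\}$. Fix one matching of each of these two kinds that occurs. In any perfect matching of $G$, we can replace the edges that meet $L$ by the fixed matching of the same kind, without changing the edge at $h$. By \eqref{eq:W}, every edge that meets $L$ belongs to one of the fixed matchings. Thus the vertices of $L$ have degree at most two, a contradiction.
\end{proof}

By Claims 1 and 2, $G$ is a brick. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:splice}.}
Let $F=G-h$. Suppose that $F=K\cup Q$, where $K$ is minimal factor-critical and $Q$ is an open ear of $K$ of length at least three, with ends $x$ and $y$. Then $F$ is factor-critical. Every edge of $Q$ has an end of degree two, so deleting it destroys this property. For $e\in E(K)$, Lemma \ref{lem:subdiv} shows that $F-e$ is factor-critical exactly when $(K+xy)-e$ is. Hence
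\begin{equation}\label{eq:comp}
\text{$F$ is minimal factor-critical if and only if $x$ and $y$ are compatible in $K$.}
\end{equation}

If 1) holds, then Theorem \ref{thm:char} applies directly. Suppose that 2) holds. Then $K=G'-h'$ is 2-connected and minimal factor-critical, and the rim becomes an open ear $Q$ of $K$ with compatible ends. So $F=K\cup Q$ is 2-connected, and it is minimal factor-critical by \eqref{eq:comp}. Splicing preserves the degrees of the remaining vertices, so $\delta(G)\ge3$. By Theorem \ref{thm:char}, $G$ is a wheel-like brick with hub $h$.

Conversely, let $G$ be a wheel-like brick with hub $h$. If $F$ is a cycle, then 1) holds. Otherwise write $F=K\cup Q$, where $Q$ is the last ear of an open ear decomposition, with ends $x$ and $y$. Then $K$ is 2-connected, and it is induced and minimal factor-critical by Lemma \ref{lem:inherit}. The graph $G$ is a splicing of $G'=G/(\overline{V(K)}\to h')$ and $W=G/(V(K)\to v)$.

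Since $\delta(G)\ge3$, all vertices of degree two in $K=G'-h'$ are adjacent to $h'$. So $G'$ is a wheel-like brick with hub $h'$ by Theorem \ref{thm:char}. The graph $W-h$ is an odd cycle, and the internal vertices of $Q$ are adjacent to $h$. By Lemma \ref{lem:inherit}, $K$ has a vertex of degree two other than $x$ and $y$, so $v$ is adjacent to $h$ as well. Thus $W$ is an odd wheel. Finally, $x$ and $y$ are compatible by \eqref{eq:comp}. \hfill$\square$

\medskip
By Tutte's theorem, compatibility can be read from $K$ alone. Two vertices are compatible if and only if, for each edge $e$, there is a nonempty set $A$ such that $o(K-e-A)=|A|+1$ and the two vertices do not lie in different odd components of $K-e-A$. In an odd cycle, two distinct vertices are compatible exactly when they are nonadjacent. This is the condition found by Lu and Xue \cite{LX24} for a splicing of two odd wheels.

To prove Theorem \ref{thm:hub}, we locate the vertices of degree two in $G-h$.

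\begin{lem}\label{lem:piece}
Let $F$ be 2-connected and minimal factor-critical. Let $K$ be a conformal factor-critical subgraph with at least three vertices, and let $Q$ be a conformal ear of $K$. Let $L$ be the component of $F-V(K)$ containing the internal vertices of $Q$, and put
\[
F_Q=F[V(K)\cup V(L)]/(V(K)\to z).
\]
Then $F_Q$ is 2-connected and minimal factor-critical, and $Q$ becomes a conformal odd cycle of $F_Q$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:inherit}, $Q$ has internal vertices and $F/(V(K)\to z)$ is minimal factor-critical. Each component of $F-V(K)$ has a perfect matching. For $v\in V(L)$, a perfect matching of $F/V(K)-v$ must match $z$ into $L$, by parity. So $F_Q$ is a conformal factor-critical subgraph of $F/V(K)$, and it is minimal by Lemma \ref{lem:inherit}.

The graph $F_Q-z=L$ is connected. For $v\in V(L)$, the graph $F_Q-v$ is connected because $F-v$ is. Finally, a perfect matching of $F-V(K\cup Q)$ restricts to one of $L-V(Q)$.
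\end{proof}

\begin{lem}\label{lem:three}
In a 2-connected minimal factor-critical graph $F$, every conformal odd cycle $C$ contains at least three vertices of degree two.
\end{lem}

\begin{proof}
We use induction on $|V(F)|$, and may assume that $F\ne C$. The cycle $C$ is induced. By Lemma \ref{lem:open}, each of its vertices of degree at least three is an end of an open conformal ear of $C$.

Let $P$ be an open conformal ear of $C$. Its ends divide $C$ into an even path $S_P$ and an odd path $Q_P$. Then $K=P\cup S_P$ is a conformal odd cycle, and $Q_P$ is a conformal ear of $K$. Define $L$, $z$ and $F_{Q_P}$ as in Lemma \ref{lem:piece}. By induction, three vertices of the cycle formed by $Q_P$ have degree two in $F_{Q_P}$. If none of them is $z$, we are done, because the vertices of $L$ have the same degrees in $F$. So we may assume that, for every choice of $P$,

(a) two internal vertices of $Q_P$ have degree two in $F$; and

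(b) the two end edges of $Q_P$ are the only edges leaving $L$.

Choose $P$ with $S_P$ shortest, and let $x$ be an internal vertex of $S_P$. If $d_F(x)=2$, we are done by (a). Otherwise $x$ is an end of an open conformal ear $P'$ of $C$. Since $P'$ uses no edge of $C$, it avoids $L$ by (b). So its other end lies on $S_P$ too. The subpath of $S_P$ between the ends of $P'$ is shorter than $S_P$, and hence it is $Q_{P'}$ rather than $S_{P'}$. Applying (a) to both $P$ and $P'$ gives four vertices of degree two on $C$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:hub}.}
Let $h$ be a hub of $G$, and let $F=G-h$ have $n_2$ vertices of degree two. By Theorem \ref{thm:char}, it is enough to bound $n_2$. Take an open ear decomposition of $F$, consisting of an odd cycle and $k-1$ ears. By Lemmas \ref{lem:piece} and \ref{lem:three}, the cycle contains three vertices of degree two, and each ear has two internal vertices of degree two. Thus $n_2\ge2k+1$.

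Also $\sum_{v\in V(F)}(d_F(v)-2)=2k-2$, so $n_2\ge(n-1)-(2k-2)$. Let $q=\lceil n/4\rceil$, so that $n\ge4q-2$. The first inequality gives $n_2\ge2q+1$ when $k\ge q$, and the second gives it when $k\le q-1$.

For sharpness, let $F_1$ be a triangle. Obtain $F_{k+1}$ from $F_k$ by replacing a 2-line $ab$ with two internally disjoint paths of length three. Then $F_k$ is 2-connected and factor-critical, and it has $4k-1$ vertices, of which $2k+1$ have degree two.

By induction, every edge of $F_k$ lies in a cut of size two. Indeed, each new edge has an end of degree two. If an old edge forms such a cut with $ab$, then it also forms one with an edge adjacent to $ab$, and this cut survives. Hence deleting any edge of $F_k$ creates a cut edge, and $F_k$ is minimal factor-critical. The same holds after one edge of $F_k$ is replaced with a path of length three. Join a new vertex $h$ to the vertices of degree two in these graphs. By Theorem \ref{thm:char}, we obtain wheel-like bricks attaining the bound for $n=4k$ and $n=4k+2$. \hfill$\square$

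\section{Proof of Theorem \ref{thm:main}}

Both parts are proved by induction along separating cuts, with Theorem \ref{thm:base} as the base. This scheme is also used by Dai \cite{Dai26} to count removable edges in bricks, and by Zhao and Lu \cite{ZL26} to count removable classes. Here the difficulty is that contracting one side of a small cut creates a vertex of small degree that is not a vertex of $G$. We overcome it by strengthening both statements.

Whenever $C=\partial(X)$ is a nontrivial separating cut of $G$, we write
\[
G_1=G/(\overline X\to x_1),\qquad G_2=G/(X\to x_2).
\]
Note that $E(G_1)\cap E(G_2)=C$.

\begin{lem}\label{lem:root}
Let $G$ be a matching covered graph with at least four vertices, and let $h\in V(G)$. There are a set $R$ of removable edges and a set $T\subseteq V(G)\setminus\{h\}$ such that

{\rm (a)} each vertex of $T$ has degree at most three and meets no edge of $R$;

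{\rm (b)} $|R|+|T|\ge d_G(h)$; and

{\rm (c)} if $d_G(h)\le3$, then $T\ne\emptyset$ or $R\not\subseteq\partial(h)$.
\end{lem}

\begin{proof}
We use induction on $|V(G)|$. If $|V(G)|=4$, let $R$ be the set of edges with a parallel copy, and let $T$ be the set of vertices other than $h$ that meet no edge of $R$. Then (a) holds. For each edge $hx\notin R$, either $x\in T$ or $x$ is an end of a class of parallel edges not incident with $h$. Such a class has two ends and at least two edges, so (b) holds. If $T=\emptyset$ and $R\subseteq\partial(h)$, then $d_G(h)\ge6$. So (c) holds.

If $|V(G)|\ge6$ and $G$ is a brace or a solid brick, let $R$ be the set of all removable edges and let $T=\emptyset$. By Theorem \ref{thm:base}, either $R$ contains $\partial(h)$ and $d_G(h)\ge5$, or $R$ contains at least $d_G(h)-2$ edges of $\partial(h)$ and at least two other edges. In both cases (a)--(c) hold.

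Now let $C=\partial(X)$ be a nontrivial separating cut with $h\notin X$. By induction, choose $R_1,T_1$ for $G_1$ and $x_1$, and choose $R_2,T_2$ for $G_2$ and $h$. Put
\[
R=(R_1\setminus C)\cup(R_2\setminus C)\cup(R_1\cap R_2),\qquad T=T_1\cup(T_2\setminus\{x_2\}).
\]
The edges of $R$ are removable by Lemma \ref{lem:sep}. Since $R\cap E(G_i)\subseteq R_i$, (a) holds.

If $x_2\notin T_2$, then
\[
|R|+|T|\ge(|R_1|+|T_1|-|C|)+|R_2|+|T_2|\ge d_G(h).
\]
If $x_2\in T_2$, then $|C|\le3$ and $R_2\cap C=\emptyset$. By (c) for $G_1$,
\[
|R|+|T|=(|R_1\setminus C|+|T_1|-1)+|R_2|+|T_2|\ge d_G(h).
\]
This proves (b).

Finally, suppose that $T=\emptyset$ and $R\subseteq\partial(h)$. Then $T_1=\emptyset$ and $R_1\subseteq C$. By (b) and (c) for $G_1$, we have $R_1=C$ and $|C|\ge4$. Hence $R_2=R$ and $x_2\notin T_2$, so $T_2=\emptyset$. Now (c) for $G_2$ gives $d_G(h)\ge4$. This proves (c).
\end{proof}

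For a subgraph $H$ of a matching covered graph $G$, let $\nu_G(H)$ be the number of edges of $H$ that are nonremovable in $G$. Let $\lambda_G(H)$ be the maximum number of pairwise nonadjacent edges of $H$ whose ends have degree three in both $G$ and $H$. Put $\varepsilon(H)=1$ if $H$ is $K_2$ or $K_3$, and $\varepsilon(H)=0$ otherwise.

\begin{lem}\label{lem:sparse}
Let $G$ be a matching covered graph with at least four vertices, and let $H$ be a subgraph with $s\ge2$ vertices. Then
\[
\nu_G(H)\le 2s-4+\lambda_G(H)+\varepsilon(H).
\]
\end{lem}

\begin{proof}
We use induction on $|V(G)|+s$. A nonremovable edge has no parallel copy, so the result holds for $s\le3$. Assume that $s\ge4$, so that $\varepsilon(H)=0$.

Suppose that $|V(G)|=4$. If $\nu_G(H)=5$, then five pairs of vertices are joined by single edges, all in $H$. The two vertices outside the sixth pair show that $\lambda_G(H)\ge1$. If $\nu_G(H)=6$, then $H=G=K_4$ and $\lambda_G(H)=2$. So the result holds in this case. If $|V(G)|\ge6$ and $G$ is a brace or a solid brick, then $\nu_G(H)\le s\le2s-4$ by Theorem \ref{thm:base}.

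We may therefore take a nontrivial separating cut $C=\partial(X)$. Let $S_1=V(H)\cap X$ and $S_2=V(H)\setminus X$, where we may assume that $|S_1|\ge|S_2|$. If $S_2=\emptyset$, then $\nu_G(H)\le\nu_{G_1}(H)$ by Lemma \ref{lem:sep} and $\lambda_{G_1}(H)=\lambda_G(H)$, so we are done by induction. Assume that $S_2\ne\emptyset$.

Let $c=|E(H)\cap C|$, and let $H_i=H/(S_{3-i}\to x_i)$, which is a subgraph of $G_i$. Lemma \ref{lem:sep} gives
\begin{equation}\label{eq:nu}
\nu_G(H)\le\nu_{G_1}(H_1)+\nu_{G_2}(H_2).
\end{equation}
The vertex $x_i$ has degree $c$ in $H_i$ and degree $|C|$ in $G_i$, and all other degrees are unchanged. Therefore
\begin{equation}\label{eq:lambda}
\lambda_{G_1}(H_1)+\lambda_{G_2}(H_2)\le\lambda_G(H)\quad\text{unless } c=|C|=3.
\end{equation}
Also $\lambda_G(H[S_1])+\lambda_G(H[S_2])\le\lambda_G(H)$.

\medskip
\noindent{\bf Case 1.} $S_2=\{w\}$.

If $c\le1$, then induction applied to $H-w$ in $G$ gives
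\[
\nu_G(H)\le \bigl(2(s-1)-4+\lambda_G(H)+1\bigr)+1=2s-4+\lambda_G(H).
\]
If $c\ge2$, then the edges of $H_2$ are parallel in $G_2$, so $\nu_{G_2}(H_2)=0$. Moreover, $c\ne|C|$, as otherwise $w$ would be a cut vertex of $G$. Since $H_1$ has $s$ vertices, the result follows from \eqref{eq:nu}, \eqref{eq:lambda} and induction.

\medskip
\noindent{\bf Case 2.} $|S_2|\ge2$.

Induction applied to $H[S_1]$ and $H[S_2]$ in $G$ gives
\begin{equation}\label{eq:split}
\nu_G(H)\le2s-8+\lambda_G(H)+\varepsilon(H[S_1])+\varepsilon(H[S_2])+c.
\end{equation}
This suffices if $c\le2$. So let $c\ge3$, which implies $\varepsilon(H_1)=\varepsilon(H_2)=0$. The graphs $H_1$ and $H_2$ have $s+2$ vertices in total. Unless $c=|C|=3$, induction together with \eqref{eq:nu} and \eqref{eq:lambda} gives
\[
\nu_G(H)\le2(s+2)-8+\lambda_G(H)=2s-4+\lambda_G(H).
\]

It remains to consider $c=|C|=3$. By \eqref{eq:split}, we may assume that each $H[S_i]$ is $K_2$ or $K_3$. Then $H$ has exactly $2s-3$ edges. So we may assume that they are all nonremovable in $G$, and it is enough to prove that $\lambda_G(H)\ge1$.

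All neighbors of $x_1$ in $G_1$ lie in $S_1$. Each edge $pq$ of $H[S_1]$ lies in a perfect matching of $G_1$, so $x_1$ has a neighbor in $S_1\setminus\{p,q\}$. It follows that $H[S_1]$ is a triangle $a_1a_2a_3$, and that exactly one edge of $C$ is incident with each $a_j$.

Suppose that $X\ne S_1$. As $G_1$ is connected, it has a perfect matching $M$ containing an edge between $S_1$ and $X\setminus S_1$. We may assume that $x_1a_3\in M$, and then $a_1a_2\notin M$. Any perfect matching of $G_1$ that contains $a_1a_2$ also contains $x_1a_3$, and these two edges can be exchanged for $a_1a_3$ and $x_1a_2$. Together with $M$, this shows that every edge of $G_1-a_1a_2$ lies in a perfect matching avoiding $a_1a_2$. So $a_1a_2$ is removable in $G_1$, and hence in $G$ by Lemma \ref{lem:sep}, a contradiction.

Thus $X=S_1$. The edges of the triangle are nonremovable, so they have no parallel copies. Hence $a_1$ and $a_2$ have degree three in both $G$ and $H$, and $\lambda_G(H)\ge1$.
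\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Part 1) follows from (a) and (b) of Lemma \ref{lem:root}. Part 2) follows from Lemma \ref{lem:sparse}, since $\lambda_G(H)\le\ell(H)$. \hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{cor:main}.}
For 1) and 2), apply Theorem \ref{thm:main} with $d_G(h)=\Delta(G)$ and $H=G$. For 3), suppose that $H\subseteq G$ and $\delta(H)\ge4$. Since $G$ is simple, $|V(H)|\ge5$. Also $\ell(H)=0$ and $|E(H)|\ge2|V(H)|$, contrary to Theorem \ref{thm:main} 2). \hfill$\square$

\medskip
We close by showing that the bounds cannot be improved. For Corollary \ref{cor:main} 3) this is shown by $K_4$.

\begin{pro}\label{pro:sharp}
{\rm 1)} Let $n$ be even and $2\le k\le(n-2)/2$. There is a minimal matching covered graph with $n$ vertices, $2n-4+k$ edges, minimum degree three and maximum degree $2k$ that has exactly $2k$ vertices of degree three and exactly $k$ 3-lines.

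{\rm 2)} For the same $n$ and $k$, there is a matching covered graph $G$ with $n$ vertices and $\delta(G)\ge4$ that has exactly $2k=\Delta(G)=|E(G)|-2n+4$ removable edges.

{\rm 3)} For every $d\ge4$, there is a minimal matching covered graph with maximum degree $d$ and exactly $d$ vertices of degree at most three.
\end{pro}

\begin{proof}
1) Join two new vertices to all vertices of a matching with $k$ edges. This graph is minimal matching covered \cite{HLZb}, and it settles the case $n=2k+2$.

To increase $n$ by two, delete a 3-line $xy$ and add two vertices $x',y'$ with the edges $x'y'$, $xx'$, $xy'$, $yx'$ and $yy'$. The perfect matchings of the new graph arise from the old ones as follows: add $x'y'$ if $xy$ is not used, and otherwise replace $xy$ by $\{xx',yy'\}$ or $\{xy',yx'\}$. So the new graph is matching covered. Every remaining old edge still has another edge depending on it, with $xx'$ taking the role of $xy$. The two edges in each of the above pairs depend on each other, and every remaining old edge at $x$ depends on $x'y'$. Hence the new graph is minimal. It has four more edges, the vertices $x$ and $y$ now have degree four, and $x'y'$ is a new 3-line.

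2) Double each 3-line of the graph in 1). The $2k$ parallel edges are removable, and all other edges remain nonremovable.

3) Let $t=d-2$. Take a path $c_0c_1\cdots c_t$, and for $1\le i\le t$ add a vertex $z_i$ adjacent to $c_{i-1}$ and $c_i$. Join a further vertex $h$ to $c_0,c_t,z_1,\ldots,z_t$. These $d$ vertices have degree three, the other $c_i$ have degree four, and $h$ has degree $d$. Each edge at $h$ lies in exactly one perfect matching, and these matchings cover all edges. So every edge not at $h$ has an edge at $h$ depending on it. Finally, $c_{i-1}c_i$ depends on $hz_i$, the edge $z_1c_1$ depends on $hc_0$, and $z_tc_{t-1}$ depends on $hc_t$. Thus the graph is minimal matching covered.
\end{proof}

\end{document}
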